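# Quantum Liang Information Flow as an Integrability Diagnostic: Rigorous Late-Time Results for the Mixed-Field Ising Chain and General Spin Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Liang information flow (QLIF) is the change in a subsystem's entropy caused by freezing another site. Simulations of the mixed-field Ising chain led Yi to propose linear growth of the time-integrated QLIF as a signature of chaos. We prove that this criterion fails, and we replace it by two that hold. For the integrable chain started from the Néel state, we find the slope of the integral in closed form at every distance and transverse field. It is positive throughout the ferromagnetic phase. Summing over distance gives a valid test: the squared single-site QLIF has a bounded sum in every stationary local Gibbs state if and only if the Ising chain is nonintegrable. For general nearest-neighbor chains, we derive a Clausius relation between the distance-summed QLIF and the energy current. In a weakly current-carrying state, the normalized late-time slope tends to one if the chain is Yang–Baxter integrable, and stays strictly below one otherwise. No thermalization hypothesis is used.

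## 1. Introduction

Telling integrable from chaotic dynamics through local measurements is a basic task in many-body physics. The usual probes, such as out-of-time-order correlators, are correlation functions. QLIF, introduced by Yi and Bose [1] and applied to critical chains in [2], instead measures the effect of an intervention.

Yi [3] recently simulated the QLIF $T_d(t)$ at distance $d$ in the mixed-field Ising chain. The main proposal of that work is that $\int_0^tT_d\,dt'$ grows linearly under chaotic dynamics, and saturates or oscillates under integrable dynamics. The evidence comes from 20 and 30 sites at one transverse field. The thermodynamic limit and other parameters were left open.

**Central question**: Is there a late-time property of QLIF that provably holds if and only if the chain is integrable?

We answer this in four steps.

1. **Time integral** (Theorem 1). In the integrable chain it grows linearly exactly when the cut creates an edge mode. Linear growth therefore does not indicate chaos.
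2. **Distance sum** (Theorem 2). In every nearest-neighbor chain, the summed block QLIF follows the energy blocked by the frozen site, with an explicit error bound.
3. **Stationary states** (Theorem 3). The sum $\sum_dT_d^2$ can grow without bound if and only if the Ising chain is integrable.
4. **One preparation for all chains** (Theorems 4 and 5). The slope of the distance sum characterizes Yang–Baxter integrability. For the Ising chain, one- and two-site entropies suffice and the gap is explicit.

Several ingredients are known. Fagotti [4] and Bertini and Fagotti [5] showed that a defect which destroys a conserved charge can change an integrable chain throughout a light cone. This is the mechanism behind the growth in steps 3 and 4. Conservation of the energy current is a classical feature of integrable chains [6]. Sanatani, Shiraishi and Ishii [7] proved it equivalent to Yang–Baxter integrability and suggested measuring it as a test. What we add is control of the entropy differences that define QLIF at arbitrarily late times, for both integrable and nonintegrable interacting chains.

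For step 1, the bulk stationary state is known [8]. Iglói and Rieger [9] found the stationary order parameter exactly at the surface site and numerically at other sites. We derive the whole boundary profile.

## 2. Model and Methods

### 2.1 Spin chains

Let $H=\sum_{n\in\mathbb Z}E_n$, where $E_n$ is a fixed Hermitian two-site operator $E$ acting on sites $n,n+1$. The local dimension is finite. The energy current is

$$j_n=i[E_{n-1},E_n],\qquad \dot E_n=j_n-j_{n+1},\qquad \mathcal J=\sum_nj_n .$$

We write $j=j_0$. Identities between translation-invariant sums, such as $[H,\mathcal J]=0$, are meant on all sufficiently long rings.

The mixed-field Ising chain, with unit coupling and $B>0$, is

$$E_n=-Z_nZ_{n+1}+\tfrac12(V_n+V_{n+1}),\qquad V_n=-BX_n-h_zZ_n .$$

Direct commutation gives $j_n=BY_n(Z_{n+1}-Z_{n-1})$. With $Q=\sum_n(X_nZ_{n+1}-Z_nX_{n+1})$, it also gives

$$i[H,\mathcal J]=-2Bh_zQ,\qquad i[H,Q]=\frac{2h_z}{B}\mathcal J-2B\sum_n(X_nY_{n+1}-Y_nX_{n+1}). \tag{1}$$

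### 2.2 QLIF definition

Freezing site $0$ replaces $H$ by

$$H^{\rm fr}=H-E_{-1}-E_0+w_{-1}+w_1 .$$

The fixed single-site terms $w_{\pm1}$ restore the fields on the neighbors. For the Ising chain $w_{\pm1}=V_{\pm1}/2$, which is the prescription of [3]. Freezing cuts the chain in two.

An initial state $\omega$ evolves to $\omega_t$ under $H$ and to $\sigma_t$ under $H^{\rm fr}$. For the block $I_d=[d,d+\ell-1]$, define

$$T^\ell_d(t)=S(\omega_t|_{I_d})-S(\sigma_t|_{I_d}),\qquad \Phi_\ell(t)=\sum_{d\ge1}T_d^\ell(t).$$

The quantity studied in [3] is $T_d=T_d^1$. We write $\mathsf s(r)$ for the entropy of a qubit with eigenvalues $(1\pm r)/2$, and $\|\rho-\rho'\|_I$ for the trace norm of the difference of the marginals on $I$.

### 2.3 Analytical methods

We use the following results from the literature. Constants $C$ never depend on time or system size.

**(P1) Locality [10].** There is $v>0$ such that freezing a site, or truncating the chain, at distance $r$ from an interval $I$ changes the evolved state on $I$ by at most $C|I|e^{vt-r}$ in trace norm. Put $N=\lceil2vt\rceil$. With Fannes' inequality, this gives

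$$\sum_{d>N}\big(\|\omega_t-\sigma_t\|_{I_d}+|T_d^\ell(t)|\big)\le C_\ell . \tag{2}$$

**(P2) Thermodynamics [11–13].** A translation-invariant finite-range Hamiltonian $K$ has a unique Gibbs state $\omega_K$, the limit of $e^{-K}/\operatorname{tr}e^{-K}$. We call it a *local Gibbs state*. It is faithful and attains equality in the Gibbs variational principle. Its pressure is real analytic in the couplings, and the first derivatives are its expectation values. The entropy density of any translation-invariant state is conserved under evolution by $H$.

We write $\omega_\beta$ for $K=\beta H$ and $\omega_{\beta,\lambda}$ for $K=\beta H-\lambda\mathcal J$.

**(P3) Clustering [11, 14].** Let $K$ be any Hamiltonian on a finite open chain whose terms have bounded range and norm. In its Gibbs state, unit-norm operators at distance $r$ have covariance at most $Ce^{-c\sqrt r}$. For local $O$ and $|s|\le1$, the operator $e^{sK}Oe^{-sK}$ has exponentially small tails. The constants depend only on the range, the norm bound and the local dimension. Translation invariance is not needed.

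**(P4) Nonintegrability [15].** For the Ising ring with $Bh_z\ne0$, every conserved sum of terms supported on at most half the ring is a linear combination of $H$ and the identity.

**(P5) Integrability [7].** Call $E$ *Yang–Baxter integrable* if $E=\check R'(0)$ for a solution of the braided difference-form Yang–Baxter equation with $\check R(0)=1$. This holds if and only if $[H,\mathcal J]=0$.

## 3. Time-integrated QLIF from the Néel state

### 3.1 The exact slope

Write $q(t)\rightsquigarrow q_\infty$ if $\tau^{-1}\int_0^\tau|q-q_\infty|^2dt\to0$. For bounded functions, this convergence in mean is preserved by continuous maps.

**Theorem 1.** *Let $h_z=0$ and start from the Néel state.*

*(a) On the infinite chain $T_d\rightsquigarrow\kappa_d$, so $\int_0^tT_d\,dt'=\kappa_dt+o(t)$. If $B\ge1$, then $\kappa_d=0$. If $B<1$, then for every $d\ge1$,*

$$\kappa_d=\mathsf s(B/2)-\mathsf s\Big(\sqrt{x_d^2+z_d^2}\Big)>0,$$

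*where*

$$x_d=\frac B2+\frac{1-B^2}{2}B^{2d-1},\qquad z_d=\sqrt{1-B^2}\,(\zeta_+^d-\zeta_-^d),\qquad \zeta_\pm=\frac{1\pm\sqrt{1-B^2}}2 .$$

*(b) Let $B<1$. On an open chain of $L$ sites, let $\bar T_d$ be the QLIF averaged over the position of the frozen site. Then*

$$\liminf_{L,t\to\infty}\frac1t\int_0^t\bar T_d\,dt'\ \ge\ \mathsf s(B/2)-\mathsf s(x_d)>0 ,$$

*however the joint limit is taken, including $t\gg L$.*

At the parameters of [3], $B=0.8$ and $d=4$, the formula gives $\kappa_4\approx0.049$. The integral reported there for the **chaotic** chain is about 2 at $t=40$, which is nearly the same slope.

The rest of this section proves the theorem.

### 3.2 Dephasing of the fermions

Conjugate by $X$ on one sublattice and then by $Z$ on all sites. This maps the Néel state to the all-up state and reverses the signs of $H$ and $H^{\rm fr}$. Complex conjugation restores the direction of time. These operations preserve single-site entropies, so we may start from the all-up state.

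On a segment or half-line beginning at site 1, set $a_n=X_1\cdots X_{n-1}Z_n$ and $b_n=X_1\cdots X_{n-1}Y_n$. Then

$$X_n=ia_nb_n,\quad Z_nZ_{n+1}=ib_na_{n+1},\quad Y_nY_{n+1}=ib_{n+1}a_n,\quad Z_nY_{n+1}=ib_nb_{n+1}.$$

These identities also represent the spin-flip-even observables on the whole line. Let $U$ be the shift $(Ua)_n=a_{n+1}$ and let $M=U-B$. For a real matrix $G$, put

$$\widehat G=\begin{pmatrix}0&-G^T\\G&0\end{pmatrix}.$$

The vector $c=(a,b)$ obeys $\dot c=Ac$ with $A=-2\widehat M$. On even observables the all-up state satisfies Wick's rule. Its covariance $\Gamma_{mn}=\frac i2\langle[c_m,c_n]\rangle$ evolves as $\Gamma(t)=e^{tA}\widehat Ue^{-tA}$.

We have $(\widehat U-\widehat M)^2=-B^2$, and $1+\widehat U^2$ projects onto the unpaired end Majoranas. In all three geometries it follows that

$$\{\widehat M,\Gamma(t)\}=\widehat M^2+B^2-1+R(t), \tag{3}$$

where $R(t)$ is a projection of rank at most two.

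On the line or half-line, the Fourier or sine transform diagonalizes $W=MM^T$, with symbol $1+B^2-2B\cos k$. Hence $A$ has continuous spectrum off its kernel. The kernel is nonzero only on the half-line with $B<1$. It is then spanned by the edge mode, whose $a$-components are $\sqrt{1-B^2}B^{n-1}$ and whose $b$-components vanish. Let $P_{\ker}$ be the kernel projection, and define

$$\Theta=\tfrac12\big[1+(1-B^2)W^{-1}\big],\qquad G=\Theta M,\qquad \Gamma_\infty=\widehat G,$$

with $\Theta=\frac12$ at $B=1$. Block multiplication shows that $\Gamma_\infty$ commutes with $A$ and that

$$\{\widehat M,\Gamma_\infty\}=\widehat M^2+(B^2-1)(1-P_{\ker}). \tag{4}$$

**Lemma 1.** *On the line or half-line, for fixed vectors $\phi,\psi$, one has $\langle\phi,e^{tA}\Xi e^{-tA}\psi\rangle\rightsquigarrow0$ uniformly over real antisymmetric $\Xi$ with $\|\Xi\|+\|\{A,\Xi\}\|_{\rm HS}\le1$. The same holds with time reversed.*

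*Proof.* Suppose $\xi$ has continuous spectral measure for a unitary group $\mathcal U_t$. By Wiener's theorem, $\tau^{-1}\int_0^\tau|\mathcal U_t\xi\rangle\langle\mathcal U_t\xi|\,dt$ tends to zero in Hilbert–Schmidt norm. So $\langle\xi',\mathcal U_t\xi\rangle\rightsquigarrow0$ uniformly over bounded $\xi'$.

This handles the case where one vector lies in the kernel and the other is orthogonal to it. The kernel–kernel element vanishes by antisymmetry. We may thus assume that both spectral measures are continuous. Taking $\xi=|\psi\rangle\langle\phi|$ in Hilbert–Schmidt space then handles any part of $\Xi$ with bounded Hilbert–Schmidt norm.

Let $P_m$ be the spectral projection of $iA$ onto $[m\delta,(m+1)\delta)$. Only finitely many are nonzero. If $|m+n|\ge3$, the sum of the two frequencies is at least $\delta$ in modulus. Inverting the anticommutator gives $\|P_m\Xi P_n\|_{\rm HS}\le1/\delta$, so these blocks do not contribute in the limit.

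Fix $r=m+n$ with $|r|\le2$, and let $q_m(t)$ be the contribution of the block $(m,r-m)$. It is bounded by $\|P_m\phi\|\|P_{r-m}\psi\|$, and its frequencies lie within $\delta$ of $(r-2m)\delta$. For $|m-m'|\ge2$, the bounded function $\bar q_mq_{m'}$ has no frequency in $(-2\delta,2\delta)$, so its mean over $[0,\tau]$ is $O(1/\delta\tau)$. The mean of $|\sum_mq_m|^2$ is therefore at most

$$3\|\phi\|^2\max_n\|P_n\psi\|^2+O_\delta(1/\tau).$$

Let $\tau\to\infty$ and then $\delta\to0$. The argument is unchanged under $A\to-A$. ∎

By (3), (4) and Lemma 1, $\Gamma(t)\rightsquigarrow\Gamma_\infty$ entrywise.

### 3.3 Limiting Bloch vectors

The Fourier coefficients of the symbol of $\Theta$ are:

| | $B<1$ | $B=1$ | $B>1$ |
|---|---|---|---|
| $\theta_0$ | $1$ | $1/2$ | $0$ |
| $\theta_{\pm n}$, $n\ge1$ | $B^{n}/2$ | $0$ | $-B^{-n}/2$ |

Put $g_n=\theta_n-B\theta_{n-1}$. On the line, $G_{mn}=g_{m-n+1}$. On the half-line, $\Theta_{mn}=\theta_{m-n}-\theta_{m+n}$, which gives

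$$G_{mn}=g_{m-n+1}-\tfrac12(1-B^2)B^{m+n-1}\,\mathbf 1_{B<1}. \tag{5}$$

**Full evolution.** Here $\langle X_n\rangle\rightsquigarrow-g_1=\frac12\min(B,1/B)$. By Wick's rule, $\langle Z_0Z_n\rangle$ and $\langle Y_0Y_n\rangle$ converge in mean to $n\times n$ minors of $G$. Hadamard's inequality bounds these by $\varrho^n$, where

$$\varrho^2=\sum_ng_n^2=\int_{-\pi}^{\pi}\frac{(1-B\cos k)^2}{1+B^2-2B\cos k}\,\frac{dk}{2\pi}<1 .$$

In any state, positivity of the variance of $\sum_n\langle Z_n\rangle Z_n$ gives

$$\sum_{n=1}^m\langle Z_n\rangle^2\le\big\|\big(\langle Z_nZ_{n'}\rangle\big)_{1\le n,n'\le m}\big\|. \tag{6}$$

The right side converges in mean to at most $(1+\varrho)/(1-\varrho)$, for every $m$. Translation invariance now forces $\langle Z_n\rangle\rightsquigarrow0$. The same argument applies to $Y_n$.

**Frozen evolution.** Here $\langle X_d\rangle\rightsquigarrow-G_{dd}$. By (5), this equals $x_d$ for $B<1$ and the bulk value otherwise.

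Since $a_1=Z_1$ fixes the initial vector,

$$\langle Z_d(t)\rangle=\Big\langle a_1(0)\,a_1(t)\prod_{n=1}^{d-1}ib_n(t)a_{n+1}(t)\Big\rangle .$$

This observable is even, so Wick's rule applies. The contractions with $a_1(0)$ are entries of $e^{tA}$, which converge in mean to those of $P_{\ker}$. For $B\ge1$ they all vanish in the limit, and so do $\langle Z_d\rangle$ and $\langle Y_d\rangle$.

For $B<1$, the limit is a $d\times d$ determinant. Its first row is $(1-B^2)B^{n-1}$, and its row $m+1$ is $G_{mn}$. The last term of (5) is proportional to the first row and can be dropped.

Now subtract $B$ times column $n-1$ from column $n$, for $n=d,\dots,2$. The first row becomes $(1-B^2,0,\dots,0)$. The difference $g_n-Bg_{n+1}$ equals $1$ at $n=0$, equals $-B/2$ at $n=\pm1$, and vanishes otherwise. The remaining determinant is therefore tridiagonal, and

$$\langle Z_d\rangle\rightsquigarrow(1-B^2)\frac{\zeta_+^d-\zeta_-^d}{\zeta_+-\zeta_-}=z_d .$$

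The corresponding product for $Y_d(t)$ contains $a_1(0)$, $d$ factors $b(t)$, and only $d-1$ factors $a(t)$. Each nonzero limiting contraction uses one factor $a(t)$, so $\langle Y_d\rangle\rightsquigarrow0$.

Part (a) follows. Positivity holds because $x_d>B/2$ and $\mathsf s$ is strictly decreasing on $[0,1]$.

### 3.4 Finite chains

Take segments of growing length and arbitrary times $t_L$. View each segment either from its left end, or from a site receding from both ends. Along a subsequence, the covariance at time $t_L$ converges entrywise to some $\Gamma'$ with $\|\Gamma'\|\le1$. Since $\widehat M$ is banded, $\Gamma'$ satisfies (3) with a remainder of Hilbert–Schmidt norm at most $\sqrt2$. For fixed $t$, the covariance at time $t_L+t$ converges to $e^{tA}\Gamma'e^{-tA}$.

The uniformity in Lemma 1 now gives the following. For each entry and each $\epsilon>0$, there are $\tau$ and $n_0$ such that the mean-square deviation from $\Gamma_\infty$ is below $\epsilon$ on *every* time window of length $\tau$, provided the distant ends are at least $n_0$ sites away.

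Divide $[0,t]$ into such windows and discard the vanishing fraction of positions near the ends. In mean over time and position, the frozen value of $\langle X\rangle$ tends to $x_d$. In the same sense the full Bloch vector tends to $(B/2,0,0)$: apply (6) to each group of $m$ sites, and let $m\to\infty$ last. The frozen entropy is at most $\mathsf s(\langle X\rangle)$, which proves (b). ∎

## 4. Distance-summed QLIF inside the light cone

The slope $\kappa_d$ decays exponentially with $d$, so it describes the neighborhood of the cut. We now sum over distance to reach the bulk. In this section $E$ is arbitrary.

### 4.1 Free-energy estimates

For an interval $I$, let $H_I$ be the sum of the $E_n$ inside $I$, and let $\pi_I\propto e^{-\beta H_I}$. Define the relative entropy

$$F_I(\rho)=S(\rho|_I\,\|\,\pi_I)=\beta\rho(H_I)-S(\rho|_I)+\ln\operatorname{tr}e^{-\beta H_I}\ \ge0 .$$

Removing one bond changes the energy term and the log-partition function by at most $|\beta|\|E\|$ each. Subadditivity of entropy therefore gives, for adjacent intervals,

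$$F_I+F_{I'}\le F_{I\cup I'}+2|\beta|\|E\| . \tag{7}$$

Applying (7) twice to $\pi_\Lambda$, with $\Lambda\uparrow\mathbb Z$, shows that $F_I(\omega_\beta)\le4|\beta|\|E\|$.

**Lemma 2.** *For $n\ge N$ and $\rho\in\{\omega_t,\sigma_t\}$, one has $F_{[1,n]}(\rho)\le F_{[-n,2n]}(\omega)+C$.*

*Proof.* Truncate the full or frozen dynamics to $\Lambda=[-n,2n]$. The entropy of $\Lambda$ is then conserved. The expectation of $H_\Lambda$ changes by at most $2\|H-H^{\rm fr}\|$. So $F_\Lambda$ rises by at most a constant, and (7) passes this bound to $[1,n]$. By (P1), the truncation changes the state on $[1,n]$ by at most $Cne^{-n/2}$. By Fannes' inequality, this changes $F_{[1,n]}$ by a bounded amount. ∎

The next lemma is a transportation-cost inequality of the kind studied in [16]. We prove the form we need.

**Lemma 3.** *Fix $\ell$. Uniformly in the interval $\Lambda$ and in bounded $\beta$,*

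$$\sum_{I\subset\Lambda,\ |I|=\ell}\|\rho-\rho'\|_I^2\le C\,[F_\Lambda(\rho)+F_\Lambda(\rho')],$$

*where the sum runs over subintervals.*

*Proof.* By the triangle inequality it suffices to take $\rho'=\pi_\Lambda$. Let $\delta_I=\|\rho-\pi_\Lambda\|_I$. Choose Hermitian $O_I$ on $I$ with $\|O_I\|\le1$ and $(\rho-\pi_\Lambda)(O_I)=\delta_I$.

The Hessian of $\ln\operatorname{tr}\exp(-\beta H_\Lambda+\sum_I\mu_IO_I)$ consists of imaginary-time covariances of the $O_I$. To bound one, truncate the evolved operator halfway to the other operator and apply (P3). The absolute row sums are then at most a constant $C_0\ge2$ whenever all $|\mu_I|\le1$. The Gibbs variational principle and Taylor's theorem give

$$\sum_I\mu_I\delta_I\le F_\Lambda(\rho)+\frac{C_0}2\sum_I\mu_I^2 .$$

Take $\mu_I=\delta_I/C_0$. ∎

For the thermal initial state $\omega=\omega_\beta$, at any real $\beta$, the two lemmas give

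$$\sup_{t>0}\sum_{d\ge1}\|\omega_\beta-\sigma_t\|_{I_d}^2<\infty . \tag{8}$$

### 4.2 A Clausius relation

For a translation-invariant initial state, put

$$f(\omega)=\lim_{|I|\to\infty}\frac{F_I(\omega)}{|I|},\qquad \bar\jmath(t)=\frac1t\int_0^t\omega_{t'}(j)\,dt' .$$

**Theorem 2.** *For every nearest-neighbor chain, translation-invariant initial state, $\beta>0$ and $\ell\ge2$,*

$$\limsup_{t\to\infty}\left|\frac{\Phi_\ell(t)}{(\ell-1)t}-\beta\,\bar\jmath(t)\right|\le12v\,f(\omega)+\frac{8v\beta\|E\|}{\ell}.$$

*Proof.* The continuity equations read

$$\frac{d}{dt}\omega_t\Big(\sum_{n=1}^mE_n\Big)=\omega_t(j_1-j_{m+1}),\qquad \frac d{dt}\sigma_t\Big(w_1+\sum_{n=1}^mE_n\Big)=-\sigma_t(j_{m+1}).$$

Subtract, integrate, and let $m\to\infty$ using (P1). This gives

$$\sum_{n\ge1}(\omega_t-\sigma_t)(E_n)=t\,\bar\jmath(t)+O(1). \tag{9}$$

By the definition of $F$,

$$T_d^\ell=\beta(\omega_t-\sigma_t)(H_{I_d})+F_{I_d}(\sigma_t)-F_{I_d}(\omega_t).$$

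Bond $n$ lies in $\min(n,\ell-1)$ blocks. So (2) and (9) yield

$$\Phi_\ell(t)=(\ell-1)\beta t\,\bar\jmath(t)+\sum_{d\le N}F_{I_d}(\sigma_t)-\sum_{d\le N}F_{I_d}(\omega_t)+O_\ell(1).$$

Sort the blocks by $d$ modulo $\ell$. Each class tiles a subinterval of $[1,N+\ell]$. For either state $\rho$, (7) and Lemma 2 give

$$0\le\sum_{d\le N}F_{I_d}(\rho)\le\ell F_{[1,N+\ell]}(\rho)+2\beta\|E\|(N+\ell)\le\big(6v\ell f(\omega)+4v\beta\|E\|\big)t+o(t).$$

The difference of the two sums obeys the same bound in modulus. Divide by $(\ell-1)t$. ∎

**Physical interpretation**: The frozen site withholds the energy $t\bar\jmath$ from the right half-chain. Near equilibrium, the summed QLIF per bond of the probe is that energy divided by the temperature.

## 5. Initial-state dependence: stationary states

**Theorem 3.** *Consider the Ising chain with any $B>0$.*

*(a) If $h_z\ne0$, every stationary local Gibbs state satisfies*

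$$\sup_t\sum_{d\ge1}T_d(t)^2<\infty,\qquad \Phi_1(t)=O(\sqrt t).$$

*(b) If $h_z=0$, the state $\omega_{\beta,\beta^2}$ is stationary. For each sufficiently small $\beta>0$, there is $c>0$ such that $\sum_dT_d(t)^2\ge ct$ and $\Phi_1(t)\ge ct$ for all large $t$.*

### 5.1 Nonintegrable chain: bounded response

The following lemma is a standard consequence of the KMS condition.

**Lemma 4.** *Let $K,K'$ be translation invariant and of finite range. If $\omega_K([K',o])=0$ for every local $o$, then $[K,K']=0$.*

*Proof.* Local observables form a core for the generator of the $K'$ dynamics, so $\omega_K$ is invariant under that dynamics. An automorphism that preserves a faithful KMS state commutes with its time evolution [12, §5.3]. Hence the two dynamics commute. Differentiating in both times gives $[[K,K'],o]=0$ for every local $o$. So every coefficient of $[K,K']$ in a basis of strings of traceless single-site matrices vanishes. The identity coefficient vanishes because commutators are traceless. ∎

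*Proof of (a).* If $\omega_K$ is stationary, Lemma 4 and (P4) show that $\omega_K=\omega_\beta$ for some real $\beta$. Its single-site marginal has full rank. The entropy is bounded and is smooth near that marginal, so $|T_d|\le C\|\omega_\beta-\sigma_t\|_{\{d\}}$. The first claim now follows from (8). The second follows from Cauchy–Schwarz and (2). ∎

### 5.2 Integrable chain: linear growth

*Proof of (b).* Stationarity follows from (1). By spin-flip symmetry, all Bloch vectors point along $X$. Let $x=\omega(X_d)$. Concavity of $\mathsf s$ gives

$$T_d(t)\ge\operatorname{artanh}(x)\,[\sigma_t(X_d)-x]. \tag{10}$$

The operator $K=\beta H-\beta^2\mathcal J$ is quadratic in the fermions. Its Gibbs covariance is $-\tan(A_K/2)$, where $A_K$ is its one-particle generator. This equals its linear term up to $O(\beta^3)$ in operator norm, so $x=\beta B+O(\beta^3)$.

Let $y_m=\omega(ic_mb_0)$, with $c_m$ ranging over the right half-line. The same expansion, with $ib_1b_0=-Z_0Y_1$, shows that the $b$-components of $y$ are

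$$y_b=\beta^2B\,e_1+O(\beta^3)\quad\text{in }\ell^2 .$$

Let $\Gamma$ be the covariance of $\omega$ restricted to the half-line, and let $e$ be the unit vector at $a_1$. On the whole line the covariance commutes with the generator. The only generator entries crossing the cut are $A_{a_1b_0}=-A_{b_0a_1}=2$. For the half-line generator we therefore have $[A,\Gamma]=2(ey^T-ye^T)$. Consequently

$$\frac d{dt}\sum_{d\ge1}[\sigma_t(X_d)-x]=\tfrac12\operatorname{tr}\big(\widehat1\,e^{tA}[A,\Gamma]e^{-tA}\big)=2y^Te^{-tA}\,\widehat1\,e^{tA}e .$$

Now $\widehat1=(\widehat U-\widehat M)/B$ and $Me_1=-Be_1$. By (3), (4) and Lemma 1, the derivative converges in mean to

$$2y_b^T(1-\Theta)e_1=2\beta^2B(1-\theta_0+\theta_2)+O(\beta^3).$$

The bracket equals $B^2/2$ for $B\le1$ and $1-1/(2B^2)$ for $B\ge1$, so it is positive. Summing (10) gives $\Phi_1(t)\ge ct$ for large $t$. By (2) and Cauchy–Schwarz, $\sum_dT_d^2\ge(ct-C)^2/N$, which also grows linearly. ∎

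## 6. Late-time behavior and integrability diagnostics

Theorem 3 uses stationary states, and which states are stationary depends on the chain. We now apply one preparation to every chain: a thermal state given a small energy current.

### 6.1 General nearest-neighbor chains

For a local Hermitian $a$ with translates $a_n$, let $p(a)$ be the pressure of $K=\beta H-\sum_na_n$. The Hessian of $p$ at zero is the Kubo–Mori form $\langle\cdot,\cdot\rangle_\beta$, which is positive semidefinite. Set

$$\chi=\|j\|_\beta^2,\qquad D=\inf_o\big\|j-i[H,o]\big\|_\beta^2,$$

where $o$ ranges over local Hermitian operators. The number $D$ is the energy Drude weight in variational form.

We assume $\chi>0$. If $\mathcal J\ne0$, this holds at $\beta=0$, and hence by analyticity outside a discrete set of $\beta$.

**Theorem 4.** *Fix a nearest-neighbor chain and any $\beta>0$ with $\chi>0$. For block length $\ell$, start from $\omega_{\beta,\lambda}$ with $\lambda=\ell^{-1/2}$, and define*

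$$\eta_\ell(t)=\frac{\Phi_\ell(t)}{(\ell-1)\beta\lambda\chi\,t}.$$

*(a) If $E$ is Yang–Baxter integrable, then $\limsup_{t\to\infty}|\eta_\ell(t)-1|\le C\ell^{-1/2}$.*

*(b) Otherwise,*

$$\limsup_{\ell\to\infty}\ \limsup_{t\to\infty}|\eta_\ell(t)|\le\sqrt{D/\chi}<1 .$$

*Proof.* For the thermal state, (2), (8) and (9) give $t\,\omega_\beta(j)=O(\sqrt t)$. Thus $\omega_\beta(j)=0$, as is known [17].

For translation-invariant $\rho$, the variational principle reads

$$\mu\,\rho(a)\le f(\rho)+p(\mu a)-p(0), \tag{11}$$

with equality for the corresponding Gibbs state. By analyticity, $\omega=\omega_{\beta,\lambda}$ therefore satisfies

$$\omega(j)=\lambda\chi+O(\lambda^2),\qquad f(\omega)=\tfrac12\lambda^2\chi+O(\lambda^3). \tag{12}$$

Since $1/\ell=\lambda^2$, Theorem 2 gives

$$\limsup_{t\to\infty}\Big|\eta_\ell(t)-\frac{\bar\jmath(t)}{\lambda\chi}\Big|\le C\lambda. \tag{13}$$

**Integrable case.** By (P5) the current is conserved, so $\bar\jmath(t)=\omega(j)$. Part (a) follows from (12) and (13).

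**Upper bound.** Let $a=j-i[H,o]$, so that $\omega_\beta(a)=0$. Energy and entropy densities are conserved, so $f(\omega_t)=f(\omega)$. Apply (11) to $\omega_t$ with $\mu=\pm r\lambda$, where $r>0$ is fixed. The resulting bound on $|\omega_t(a)|$ is uniform in time. The time average of $\omega_t(i[H,o])$ is $O(1/t)$. Hence

$$\limsup_{t\to\infty}|\bar\jmath(t)|\le\frac\lambda2\Big(\frac\chi r+r\|a\|_\beta^2\Big)+O(\lambda^2). \tag{14}$$

Insert this in (13), let $\lambda\to0$, and then minimize over $r$ and $o$. The result is $\sqrt{D/\chi}$.

**Strictness.** The state $\omega_{\beta,\lambda}$ is stationary under $\beta H-\lambda\mathcal J$, so

$$\beta\,\omega_{\beta,\lambda}(i[H,o])=\lambda\,\omega_{\beta,\lambda}(i[\mathcal J,o]).$$

Differentiating at $\lambda=0$ gives $\beta\langle j,i[H,o]\rangle_\beta=\omega_\beta(i[\mathcal J,o])$. If $D=\chi$, the left side vanishes for every $o$. Lemma 4 then gives $[H,\mathcal J]=0$, and $E$ is integrable by (P5). So $D<\chi$ in case (b). ∎

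### 6.2 The Ising chain with one- and two-site probes

At high temperature, long blocks are unnecessary.

**Theorem 5.** *For the Ising chain, start from $\omega_{\beta,\beta^2}$ and define*

$$\eta(t)=\frac{\Phi_2(t)-\Phi_1(t)}{2B^2\beta^3\,t}.$$

*There is $C=C(B,h_z)$ such that, for small $\beta>0$,*

$$\limsup_{t\to\infty}|\eta(t)-1|\le C\beta\quad\text{if }h_z=0,$$

$$\limsup_{t\to\infty}|\eta(t)|\le\frac{B}{\sqrt{B^2+h_z^2}}+C\beta\quad\text{if }h_z\ne0 .$$

*Proof.* Put $k^1_d=V_d$ and $k^2_d=-Z_dZ_{d+1}+V_d+V_{d+1}$. For $\ell=1,2$, let $\nu^\ell_d\propto e^{-\beta k_d^\ell}$. This state agrees with the marginal of $\omega_\beta$ to first order in $\beta$, so the two differ by $O(\beta^2)$. Its eigenvalues are bounded away from zero, so $S(\rho\|\nu^\ell_d)\le C\|\rho-\nu^\ell_d\|_1^2$.

By joint analyticity, (12) and (14) hold uniformly for small $\beta$. In particular $f(\omega)=O(\beta^4)$. Apply Lemma 2, and Lemma 3 with $\rho'=\omega_\beta$. For $\rho\in\{\omega_t,\sigma_t\}$ this gives

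$$\sum_{d\le N}S(\rho|_{I_d}\,\|\,\nu_d^\ell)\le C\beta^4t+o(t).$$

The entropy of $\rho|_{I_d}$ equals $\beta\rho(k_d^\ell)$ minus this relative entropy, up to a state-independent constant. Also,

$$k_d^2-k_d^1=E_d+\tfrac12(V_{d+1}-V_d),$$

and the last term telescopes. With (2) and (9) we obtain

$$\Phi_2(t)-\Phi_1(t)=\beta t\,\bar\jmath(t)+O(\beta^4t)+o(t).$$

At $\beta=0$ the Kubo–Mori form is the normalized Hilbert–Schmidt product per site. Thus $\chi=2B^2+O(\beta)$. For $h_z=0$ the current is conserved, and (12) gives the first claim.

For $h_z\ne0$, take $o=\frac\alpha2(X_0Z_1-Z_0X_1)$. By (1),

$$\|j-i[H,o]\|_0^2=2(B-\alpha h_z)^2+2\alpha^2B^2 .$$

The minimum over $\alpha$ is $2B^4/(B^2+h_z^2)$. Optimizing $r$ in (14) gives

$$\limsup_{t\to\infty}|\bar\jmath(t)|\le\frac{2B^3\beta^2}{\sqrt{B^2+h_z^2}}+O(\beta^3),$$

which proves the second claim. ∎

### 6.3 Discussion

#### 6.3.1 Comparison of the diagnostics

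| Initial state | Quantity | Integrable, $h_z=0$ | Nonintegrable, $h_z\ne0$ |
|---|---|---|---|
| Néel | $\int_0^tT_d\,dt'$ | Linear if and only if $B<1$ | Linear in the simulations of [3] |
| Stationary local Gibbs | $\sum_dT_d^2$ | Linear for some states | Bounded for every state |
| $\omega_{\beta,\beta^2}$ | Late-time $\eta$ | $1+O(\beta)$ | At most $B/\sqrt{B^2+h_z^2}+O(\beta)$ |

At the chaotic point of [3], $B=0.8$ and $h_z=0.5$, the last bound is about $0.85$.

At fixed distance, any lasting difference between the boundary and bulk entropies makes the time integral grow linearly. After summation over distance, it is the integrable chain that shows the fastest growth, because its energy current never relaxes.

#### 6.3.2 Limitations

1. **Size of the gap.** A diffusive chain is expected to have $D=0$, and Theorem 4 would then give a vanishing normalized slope. We prove only $D<\chi$ and the explicit bound of Theorem 5.
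2. **Notion of integrability.** Theorem 4 concerns difference-form Yang–Baxter integrability of the given density $E$. Chains solvable only in another sense fall under part (b). Neither test addresses spectral statistics.
3. **Order of limits.** Theorems 2–5 concern the infinite chain. The limit $t\to\infty$ is taken at fixed $\ell$, $\beta$ and $\lambda$, and most constants are not evaluated.
4. **Small systems.** Theorem 1 is asymptotic, so it does not contradict the 20-site data of [3] for $t\le40$. It shows that the saturation seen there does not persist in large systems. The Néel quench with $h_z\neq0$ remains unsolved.
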